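\documentclass[prd,aps,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\beq}{\begin{equation}}  \newcommand{\eeq}{\end{equation}}
\newcommand{\calP}{{\cal P}}

\begin{document}

\title{Two-stage inflation with an exact, oscillation-free suppression\\
of the lower CMB multipoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The low power of the cosmic microwave background at large angles is often
modeled by a step in the primordial spectrum. When a sharp step is generated
dynamically, however, it is usually accompanied by an overshoot and
oscillations. We construct canonical single-field models whose linear spectrum
in the Bunch--Davies vacuum is exactly a red-tilted power law times a
prescribed monotonic step, of any depth and any width, including zero width.
Inflation is never interrupted, and the background obeys bounds that stay
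finite as the step is sharpened. We also show, for any number of fields, that a
transition completed in a finite time must overshoot, and we bound the
suppression it can give.
\end{abstract}

\maketitle

The temperature anisotropy of the cosmic microwave background (CMB) is well
fitted by a power-law spectrum $\calP_0\propto k^{n_s-1}$ with
$n_s\simeq0.965$, but its lowest multipoles lie below the fit~\cite{Planck}.
The deficit is not significant enough to require new physics~\cite{UTS}. It is
nevertheless a natural place to look for traces of an earlier stage of
inflation. Kawasaki and Takahashi~\cite{KT} proposed that a hybrid inflation
precedes a new inflation, with a perturbation amplitude smaller by a factor
$\kappa$. They joined the two slow-roll amplitudes at the wave number $k_b$
that crosses the horizon when the new inflation begins. This amounts to a step,
with $n_s\simeq1$ above it. The mode equation was not solved across the
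transition.

Where it has been solved across a rapid transition, the suppression comes with
a peak and oscillations, which put back part of the
power~\cite{VF,Star,CPKL,Cicoli}. Monotonic cutoffs are used as fitting
formulas~\cite{CPKL,UTS}, or the oscillations are removed by changing the
vacuum~\cite{LQC}. The slope has also been thought to be limited. For a
canonical field, $k^4$~\cite{BCP} and then $k^5(\ln k)^2$~\cite{CMM} were
proposed as the steepest sustained growth, and steeper examples were later
built from several non-slow-roll phases~\cite{OT}. Finding the background from
the spectrum is known to be an inverse scattering problem~\cite{HHJ,BVS}. It
has been treated perturbatively~\cite{JSGL}, numerically~\cite{MZK}, and
recently in the Born approximation~\cite{MH}. These treatments do not show that
a deep, sharp step has a regular inflating background.

Here we show that it does. Let $0<n_s<1$, $0<\kappa<1$ and $0<k_1\le k_2$, and
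let $T(k)$ be any nondecreasing function with
\beq
\label{eq:T}
T(k)=\kappa^2\quad(k<k_1),\qquad T(k)=1\quad(k>k_2).
\eeq
We construct an analytic inflaton potential for which the linear mode equation
gives $\calP=\calP_0T$ with no slow-roll approximation. The equality holds
wherever $T$ is H\"older continuous, and hence for almost every $k$. For the
step of Ref.~\cite{KT}, $k_1=k_2=k_b$, it holds for every $k\ne k_b$. We then
derive an inequality which explains why matching onto slow roll at a finite
time cannot give such a spectrum.

The construction uses Fredholm determinants of the Bessel kernel. The use of
such determinants in inverse scattering goes back to Dyson~\cite{Dyson}.
Differential equations of the type (\ref{eq:dirac}), (\ref{eq:s}) and
(\ref{eq:step}) below are known in random matrix theory~\cite{TW,Ruzza}, and we
rederive them in the form we need. To our knowledge, the inflation models, their
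bounds (\ref{eq:zbound}) and (\ref{eq:eps}), and the constraints
(\ref{eq:ineq}) and (\ref{eq:depth}) on the primordial spectrum are new.

\medskip

We begin by recalling the mode equation. The reduced Planck mass is set to one,
$x>0$ is minus the conformal time, and a prime denotes $d/dx$. With
$\epsilon=-\dot H/H^2$ and $z=a\sqrt{2\epsilon}$, the curvature perturbation
$\zeta_k=v_k/z$ and its spectrum are determined by
\beq
\label{eq:MS}
v_k''+\Big(k^2-\frac{z''}{z}\Big)v_k=0,\qquad
v_k\simeq\frac{e^{ikx}}{\sqrt{2k}}\quad(x\to\infty),\qquad
\calP=\frac{k^3}{2\pi^2}|\zeta_k(0)|^2 .
\eeq
A pure power law with $n_s=4-2\nu$ corresponds to
\beq
\label{eq:P0}
z_0=Zx^{-c},\qquad c\equiv\nu-\frac12,\qquad
\calP_0=\frac{2^{2\nu-3}\Gamma(\nu)^2}{\pi^3Z^2}\,k^{3-2\nu},
\eeq
where $Z$ fixes the amplitude, and $\nu>3/2$ for a red tilt. We write
\beq
f_\mu(k,x)=\sqrt{kx}\,J_\mu(kx),\qquad
K_\mu(k,p)=\int_0^x f_\mu(k,t)f_\mu(p,t)\,dt .
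\eeq
The Hankel transform $\hat\psi(k)=\int f_\mu(k,t)\psi(t)\,dt$ is unitary on
$L^2(0,\infty)$ and is its own inverse. The functions $\alpha_0=f_{\nu-1}$ and
$\beta_0=f_\nu$ obey $\alpha_0^2+\beta_0^2\le C$ for a constant $C=C(\nu)$, and
\beq
\label{eq:free}
\alpha_0'=\frac cx\,\alpha_0-k\beta_0,\qquad
\beta_0'=-\frac cx\,\beta_0+k\alpha_0 .
\eeq
Integrating the derivative of $\alpha_0(k)\beta_0(p)$ gives
\beq
\label{eq:CD}
pK_{\nu-1}(k,p)-kK_\nu(k,p)=\alpha_0(k)\beta_0(p).
\eeq

\medskip

Next we define the model. Put $g=1/T-1$ and $dm=-dg$. Then $g\ge0$ vanishes
above $k_2$, and $m$ is a positive measure on $[k_1,k_2]$ of total mass
$\gamma\equiv\kappa^{-2}-1$. We regard $K_\mu$ as an integral operator on
$L^2(0,\Lambda)$, with scalar product $\langle\,,\rangle$. Any $\Lambda>k_2$
gives the same results. Our choice of background is
\beq
\label{eq:z}
z(x)=z_0(x)\,\frac{D_{\nu-1}(x)}{D_\nu(x)},\qquad
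D_\mu(x)=\det(1+K_\mu g).
\eeq
Since $K_\mu$ is positive and of trace class, $D_\mu\ge1$. Thus $z$ is positive
and analytic for all $x>0$, and $z/z_0=1+O(x^{2\nu})$ at late times. To first
order in $g$, Eq.~(\ref{eq:z}) reads
$\ln(z/z_0)=x\int gJ_{\nu-1}(kx)J_\nu(kx)\,dk$. At $\nu=3/2$ this is the
perturbative inverse formula of Ref.~\cite{JSGL}.

The mode equation in this background can be solved exactly. Define
$F_\mu=(1+K_\mu g)^{-1}f_\mu$, $\alpha=F_{\nu-1}$ and $\beta=F_\nu$. Since
$K_\mu'$ has the rank-one kernel $f_\mu(k)f_\mu(p)$,
\beq
\label{eq:der}
(\ln D_\mu)'=\langle f_\mu,gF_\mu\rangle,\qquad
F_\mu'=(1+K_\mu g)^{-1}f_\mu'-(\ln D_\mu)'F_\mu .
\eeq
Applying the kernel (\ref{eq:CD}) to $g\beta$, and its transpose to $g\alpha$,
we get
\beq
(1+K_{\nu-1}g)^{-1}k\beta_0=k\beta-(\ln D_\nu)'\alpha,\qquad
(1+K_\nu g)^{-1}k\alpha_0=k\alpha+(\ln D_{\nu-1})'\beta .
\eeq
Together with Eqs.~(\ref{eq:free}) and (\ref{eq:der}), these give
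\beq
\label{eq:dirac}
\alpha'=W\alpha-k\beta,\qquad \beta'=-W\beta+k\alpha,\qquad
W\equiv-\frac{z'}{z}.
\eeq
Eliminating $\alpha$ yields $\beta''=(W^2-W'-k^2)\beta$. This is the mode
equation, and $\beta$ is its solution that decays at late times.

We need two more identities. The derivative of the kernel of
$(1+K_\mu g)^{-1}K_\mu$ is $F_\mu(k)F_\mu(p)$. Also $K_\mu=BB^\dagger$, where
$B\psi=\hat\psi$ for $\psi\in L^2(0,x)$, so that
$(1+K_\mu g)^{-1}K_\mu=B(1+B^\dagger gB)^{-1}B^\dagger$. The quadratic form of
$1+B^\dagger gB$ is $\int\hat\psi^2dp/T$. For a positive invertible operator
$A$ one has $\langle e,A^{-1}e\rangle=\sup_\psi\langle e,\psi\rangle^2/
\langle\psi,A\psi\rangle$. The diagonal of the kernel is therefore
\beq
\label{eq:var}
S_\mu(k,x)\equiv\int_0^xF_\mu(k,t)^2dt
=\sup_{\psi\in L^2(0,x)}
\frac{\hat\psi(k)^2}{\int_0^\infty\hat\psi(p)^2\,dp/T(p)} .
\eeq
In particular, $\kappa^2K_\mu(k,k)\le S_\mu\le K_\mu(k,k)$.

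The second identity comes from scaling. In $D_\mu$, replacing $x$ by
$\lambda x$ is the same as replacing $g(k)$ by $g(k/\lambda)$. Since
$\delta\ln D_\mu=\int S_\mu\,\delta g\,dk$, we have
$x(\ln D_\mu)'=\int kS_\mu\,dm$ for smooth $g$. A general $g$ is an $L^1$ limit
of smooth nonincreasing ones. In this limit $D_\mu$, $D_\mu'$ and $S_\mu$
converge locally uniformly and $m$ converges weakly, so the relation persists.
Equation (\ref{eq:dirac}) gives $(\alpha\beta)'=k(\alpha^2-\beta^2)$, that is,
$k(S_{\nu-1}-S_\nu)=\alpha\beta$. Hence
\beq
\label{eq:s}
s(x)\equiv xW=c-\int\alpha(p,x)\beta(p,x)\,dm(p).
\eeq

For the sharp step, $m$ is concentrated at $k_b$, and Eqs.~(\ref{eq:dirac}) and
(\ref{eq:s}) close on two functions of $y=k_bx$:
\beq
\label{eq:step}
\frac{d\alpha}{dy}=\frac{c-\gamma\alpha\beta}{y}\,\alpha-\beta,\qquad
\frac{d\beta}{dy}=\alpha-\frac{c-\gamma\alpha\beta}{y}\,\beta,\qquad
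z=z_0\exp\Big(\gamma\int_0^{k_bx}\alpha\beta\,\frac{dy}{y}\Big),
\eeq
with $\alpha/\alpha_0\to1$ and $\beta/\beta_0\to1$ as $y\to0$. This is a form
of the Painlev\'e equation of the Bessel kernel~\cite{TW}.

\medskip

We now bound the background, using the monotonicity of $T$. Let
$u_\mu=D_{\mu+1}/D_\mu$, so that $z=z_0/u_{\nu-1}$. The functions
$F_\mu/k^{\mu+1/2}$ are regular at $k=0$, where the first of
Eqs.~(\ref{eq:dirac}) reduces to $\alpha\propto1/z$. The same equation holds
with $\nu$ replaced by $\nu+1$, and $F_\mu/f_\mu\to1$ as $x\to0$. Therefore
$F_\mu/f_\mu\to u_\mu$ as $k\to0$, for both $\mu=\nu-1$ and $\mu=\nu$, and
\beq
\label{eq:R}
R_\mu(x)\equiv\lim_{k\to0}\frac{S_\mu(k,x)}{K_\mu(k,k)}
=\frac{2\mu+2}{x^{2\mu+2}}\int_0^xt^{2\mu+1}u_\mu^2\,dt
=(2\mu+2)\sup_{\psi\in L^2(0,1)}
\frac{\big(\int_0^1t^{\mu+1/2}\psi\,dt\big)^2}
{\int_0^\infty\hat\psi(p)^2\,dp/T(p/x)} .
\eeq
The last form is Eq.~(\ref{eq:var}) rescaled to the unit interval. Its weight
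$1/T(p/x)$ increases with $x$ toward $\kappa^{-2}$. The corresponding operators
and their inverses converge strongly, so $R_\mu$ decreases from $1$ to
$\kappa^2$. Differentiating the middle form, we find
\beq
u_\mu^2=R_\mu+\frac{xR_\mu'}{2\mu+2}\le R_\mu\le1 .
\eeq
The second of Eqs.~(\ref{eq:dirac}) integrates to
$\beta=kz\int_0^x(\alpha/z)\,dt$, which at $k\to0$ says
$u_\nu u_{\nu-1}=R_{\nu-1}$. Since $u_\nu\le1$, it follows that
$u_{\nu-1}\ge R_{\nu-1}\ge\kappa^2$. Thus, whatever the shape of the step,
\beq
\label{eq:zbound}
z_0\le z\le\kappa^{-2}z_0 .
\eeq

The rate of change of $z$ is bounded as well. Put $\rho=\alpha^2+\beta^2$ and
$M(x)=\int p\,\rho(p,x)\,dm(p)$. From $\rho'=2W(\alpha^2-\beta^2)$ and
Eq.~(\ref{eq:s}) we have $xM'=-2ss'$. From Eq.~(\ref{eq:var}) we have
$\int_0^x\rho\,dt\le Cx$. Consequently
\beq
xM+s^2=c^2+\int_0^xM\,dt\le c^2+C\gamma k_2x .
\eeq
For $k_2x\le1$ this gives $s^2\le c^2+C\gamma$. For $k_2x\ge1$ it gives
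$|s-c|\le M/2k_1\le(c^2+C\gamma)k_2/2k_1$. So $|s|\le s_*$, where $s_*$ depends
only on $\nu$, $\kappa$ and $k_2/k_1$, and is finite for the sharp step. It
follows that $|(\ln\rho)'|\le2s_*/x$. Comparing $\rho(k,x)$ with its average
over $[x/2,x]$, we obtain
\beq
\label{eq:rho}
\rho(k,x)\le2\cdot4^{s_*}C\qquad\mbox{for all $k$ and $x$.}
\eeq

\medskip

Let us turn to the spectrum. For a sharp step $z''/z$ does not fall off like
$x^{-2}$, so the existence of the vacuum mode in Eq.~(\ref{eq:MS}) has to be
proved. Fix $k>0$ such that
\beq
\label{eq:reg}
\int|p-k|^{-\theta}\,dm(p)<\infty\qquad\mbox{for some }0<\theta\le1 .
\eeq
This holds wherever $T$ is H\"older continuous, in particular wherever it is
differentiable, and it implies that $T$ is continuous at $k$. For the sharp
step it holds with $\theta=1$ at all $k\neq k_b$.

The amplitude $U_k=e^{-ikx}(\alpha+i\beta)$ satisfies
$U_k'=We^{-2ikx}\bar U_k$. By Eq.~(\ref{eq:rho}), $U_p$ and $xU_p'$ are bounded
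uniformly in $p$ and $x$. For real $\omega$ and $X\le\tilde X\le2X$, a direct
estimate and an integration by parts give
\beq
\label{eq:osc}
\Big|\int_X^{\tilde X}U_p^2\,e^{2i\omega x}\frac{dx}{x}\Big|
\le{\rm const}\cdot\min\Big(1,\frac1{|\omega|X}\Big)
\le\frac{\rm const}{(|\omega|X)^\theta}.
\eeq
We insert $\alpha\beta=\frac12{\rm Im}(U_p^2e^{2ipx})$ into Eq.~(\ref{eq:s}),
use Eq.~(\ref{eq:osc}) with $\omega=p\pm k$, and sum over the intervals
$[2^nx,2^{n+1}x]$. The result is
\beq
I(x)\equiv\int_x^\infty We^{-2ikt}dt=O(x^{-\theta}).
\eeq
Now let $U$ be the amplitude of any nonzero real solution of
Eq.~(\ref{eq:dirac}). Following Harris and Lutz~\cite{HL}, put $Y=U+I\bar U$.
Then $Y'=IWe^{2ikx}U$, so $|Y'|\le{\rm const}\cdot x^{-1-\theta}|Y|$ at large
$x$. Therefore
\beq
\label{eq:limit}
U(x)=U(\infty)\,[1+O(x^{-\theta})],\qquad U(\infty)\ne0 .
\eeq
The real-linear map from solutions to $U(\infty)$ is injective, and hence onto
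the complex plane. Combining the solutions with $U(\infty)=1$ and $i$, we obtain
a unique complex solution $(w_k,v_k)$ of Eq.~(\ref{eq:dirac}) with
$v_k\simeq e^{ikx}/\sqrt{2k}$ and $w_k\simeq iv_k$. This is the Bunch--Davies
mode, and $w_k=z\zeta_k'/k$.

The Wronskian $\alpha v_k-\beta w_k$ is constant. At $x\to\infty$ its squared
modulus is $\rho(k,\infty)/2k$. At $x\to0$, $\zeta_k$ freezes with
$\zeta_k'=O(x)$, so that $\beta w_k\to0$, while
$\alpha z\to2^{1-\nu}Zk^{c}/\Gamma(\nu)$. Comparison with Eq.~(\ref{eq:P0})
gives
\beq
\label{eq:wr}
\frac{\calP(k)}{\calP_0(k)}=\frac\pi2\,\rho(k,\infty)
=\lim_{x\to\infty}\frac{S_{\nu-1}(k,x)}{K_{\nu-1}(k,k)} ,
\eeq
where we used $S_{\nu-1}/x\to\rho(k,\infty)/2$ and $K_{\nu-1}(k,k)/x\to1/\pi$.

We evaluate this limit by a variational argument, as is done for Christoffel
functions of orthogonal polynomials~\cite{MNT}. By unitarity,
$\delta_x(p)=K_{\nu-1}(k,p)^2/K_{\nu-1}(k,k)$ is a probability density in $p$.
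The trial function $\psi=f_{\nu-1}(k,\cdot)$ bounds Eq.~(\ref{eq:var}) from
below. The Schwarz inequality applied to
$\hat\psi(k)=\int_0^\infty K_{\nu-1}(k,p)\hat\psi(p)\,dp$ bounds it from above.
The two bounds are
\beq
\label{eq:squeeze}
\Big(\int_0^\infty\frac{\delta_x}{T}\,dp\Big)^{-1}
\le\frac{S_{\nu-1}(k,x)}{K_{\nu-1}(k,k)}
\le\int_0^\infty\delta_xT\,dp .
\eeq
Equation (\ref{eq:CD}) and its transpose imply
$(p^2-k^2)K_{\nu-1}(k,p)=p\alpha_0(k)\beta_0(p)-k\alpha_0(p)\beta_0(k)$, so
$|K_{\nu-1}(k,p)|\le C/|p-k|$. The mass of $\delta_x$ outside any neighborhood
of $k$ is thus $O(1/x)$, and both sides of Eq.~(\ref{eq:squeeze}) tend to
$T(k)$. We arrive at
\beq
\label{eq:main}
\calP(k)=\calP_0(k)\,T(k).
\eeq

The same estimates describe the first stage of inflation. Equation
(\ref{eq:osc}) with $\omega=p\ge k_1$ shows that $\int^\infty(s-c)\,dx/x$
converges, so $u_{\nu-1}$ has a limit. By Eq.~(\ref{eq:R}) the limit is
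$\kappa$. Thus $z$ passes from $z_0/\kappa$ at early times to $z_0$ at late
times. If $T$ is absolutely continuous, the Riemann--Lebesgue lemma also gives
$s\to c$, since the $U_p$ are bounded and converge for almost every $p$.

\medskip

It remains to find the inflaton potential. As in Starobinsky's construction for
the flat spectrum~\cite{Star2}, we integrate the background equations with $z$
given. With $b=1/a$ they read
\beq
\label{eq:bg}
b'=H,\qquad H'=\frac12z^2bH^2,\qquad \epsilon=\frac12z^2b^2 .
\eeq
Choose a late time $x_e$ and impose $H=H_e$ and $b=H_ex_e$ there. Define
\beq
\epsilon_0(x)=\frac12Z^2H_e^2x^{n_s-1},\qquad
\Delta=\frac{H_e^2}{\kappa^4}\int_{x_e}^\infty z_0^2\,x\,dx
=\frac{2\epsilon_0(x_e)}{\kappa^4(1-n_s)} .
\eeq
We take $H_e$ small enough that $\Delta\le1/2$. This does not affect the
spectrum. For $x\ge x_e$, $H$ increases with $x$, so $H_ex\le b\le Hx$ and
$(H^{-2})'=-z^2b/H\ge-z^2x$. Using Eq.~(\ref{eq:zbound}), we obtain
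\beq
\label{eq:eps}
H_e\le H\le\frac{H_e}{\sqrt{1-\Delta}},\qquad
\epsilon_0\le\epsilon\le\frac{\epsilon_0}{\kappa^4(1-\Delta)}
\le(1-n_s)\Delta .
\eeq
The solution therefore exists for all $x\ge x_e$ and inflates throughout. The
inflaton is never slower than the late-time slow roll extrapolated backward.
The field and its potential are
\beq
\label{eq:V}
\varphi(x)=\int_x^\infty zH\,dt,\qquad V=(3-\epsilon)H^2 .
\eeq
The integral converges because $c>1$. Since $\varphi'\neq0$,
Eq.~(\ref{eq:V}) defines a positive analytic function $V(\varphi)$ on
$0<\varphi\le\varphi(x_e)$. Both Friedmann equations hold by construction, and
they imply the field equation. As in new inflation, $\varphi$ rolls away from
the origin.

This trajectory is an attractor. Linearizing the Hamilton--Jacobi equation
$2H_{,\varphi}^2=3H^2-V$ gives $\delta H\propto a^{-3}$~\cite{SB}, so that
$\delta\dot\varphi/\dot\varphi\propto1/(a^3\epsilon H)$ at fixed $\varphi$. By
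Eq.~(\ref{eq:eps}) this decays at least as $a^{-3}$, up to a bounded factor.
Beyond $\varphi(x_e)$ the potential may be continued so as to end inflation. As
usual, $\zeta_k(x_e)$ differs from its frozen value only by $O(x_e^2)$.

Equation (\ref{eq:main}) has two immediate consequences. First, each
temperature or $E$-mode multipole $C_\ell$ is an integral of $\calP$ with a
nonnegative weight, so none of them is raised. The sharp step minimizes all of
them at once among spectra that equal $\calP_0$ above $k_b$ and are at least
$\kappa^2\calP_0$ below it. Second, we may choose $T=(k/k_2)^n$ on $[k_1,k_2]$,
with $\kappa^2=(k_1/k_2)^n$. The spectrum then grows as $k^{n+n_s-1}$, where
both $n$ and $k_2/k_1$ are arbitrarily large. At linear order, canonical
single-field inflation has no steepest sustained growth.

\medskip

We would now like to see why earlier models overshoot. Our background approaches
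the final slow roll only asymptotically. Suppose instead that the transition is
complete at a time $x_1$. We allow any number of canonically normalized
perturbations, obeying
\beq
{\bf v}''+[k^2-Q(x)]{\bf v}=0
\eeq
and starting in the vacuum at $x\to\infty$. The matrix $Q$ is real, symmetric,
independent of $k$, and $O(x^{-2})$ at large $x$. It is piecewise continuous,
apart from finitely many delta functions. For $x<x_1$ we assume that $v_1$
decouples, that $Q_{11}=z_0''/z_0$ with $\nu\ge3/2$, and that $v_1/z_0$ tends to
the curvature perturbation. The earlier history is otherwise arbitrary. The
standard spectra for a break in the potential~\cite{Star} and for a preceding
radiation era~\cite{VF} belong to this class. We again write $T=\calP/\calP_0$.

Let ${\bf\Phi}_k$ be the real solution equal to $(\beta_0,0,\dots,0)$ for
$x<x_1$. At large $x$,
\beq
{\bf\Phi}_k=\sqrt{2/\pi}\;{\rm Im}\big[{\bf A}(k)e^{ikx}\big]+O(1/x),
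\eeq
and likewise for its derivative, uniformly on compact sets of $k>0$. The
Wronskian argument that led to Eq.~(\ref{eq:wr}), summed over the independent
vacuum modes, gives $T=|{\bf A}|^2$.

For bounded real $h$ with compact support in $k>0$, consider the wave packet
${\bf\Psi}=\int h(k)e^{-ik^2\sigma}{\bf\Phi}_k\,dk$, where $\sigma$ is an
auxiliary parameter. It solves
$i\partial_\sigma{\bf\Psi}=-{\bf\Psi}''+Q{\bf\Psi}$ and vanishes at $x=0$. By
Plancherel's theorem it is square integrable together with its first
derivatives. Its norm is therefore independent of $\sigma$. As
$\sigma\to\infty$, the contribution of the $O(1/x)$ remainder tends to zero in
norm, by the Riemann--Lebesgue lemma and dominated convergence. The free
$e^{-ikx}$ packet leaves the half line, and the free $e^{ikx}$ packet moves
entirely into it. Hence the squared norm is $\int h^2|{\bf A}|^2dk$. Keeping
only the region $x<x_1$ at $\sigma=0$, we find
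\beq
\label{eq:ineq}
\int_0^\infty T(k)h(k)^2dk\ \ge\
\int_0^{x_1}dx\,\Big[\int_0^\infty h(k)\sqrt{kx}\,J_\nu(kx)\,dk\Big]^2 .
\eeq
By continuity this extends to all square integrable $h$ on whose support $T$ is
bounded.

Suppose that $T\le1$ everywhere, and take $h=\hat\psi$, the transform of order
$\nu$ of a nonzero $\psi\in L^2(0,x_1)$. The right side of Eq.~(\ref{eq:ineq})
is then $\int h^2dk$. Since $h$ is analytic for $k>0$, its zeros are isolated,
and we must have $T=1$ identically. So a completed transition that suppresses
the power on some scale must enhance it on another.

The depth of the suppression is limited too. Suppose that $T\le\kappa^2$ for all
$k<k_b$, and take $h=k^{\nu+1/2}$ on this range and zero above it. The inner
integral in Eq.~(\ref{eq:ineq}) is $k_b^{\nu+1}J_{\nu+1}(k_bx)/\sqrt x$, and so
\beq
\label{eq:depth}
\kappa^2\ \ge\ (2\nu+2)\int_0^{k_bx_1}J_{\nu+1}(y)^2\,\frac{dy}{y}.
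\eeq
Below the first zero of $J_{\nu+1}$, the function $J_{\nu+1}(y)/y^{\nu+1}$
decreases, and Eq.~(\ref{eq:depth}) implies $\kappa\ge J_{\nu+1}(k_bx_1)$.

For $\nu=3/2$ and $k_bx_1=1$, this gives $\kappa\ge J_{5/2}(1)\simeq0.05$. The
estimate of Ref.~\cite{KT}, for the parameters chosen there, is
$\kappa\sim10^{-5}$. To the extent that the transition in that model is complete
when the new inflation begins, so low a plateau can extend only to about
$0.03\,k_b$, and the spectrum cannot be a step at $k_b$.

\medskip

As an example of our construction, we take the sharp step with the scales of
Ref.~\cite{KT}, namely $k_b=3\times10^{-4}\,{\rm Mpc}^{-1}$,
$V^{1/4}=3.8\times10^{-7}$ and $k_bx_e=e^{-50}$. We set $n_s=0.965$,
$\calP_0=2.1\times10^{-9}$ at $0.05\,{\rm Mpc}^{-1}$, and $\kappa=0.1$. Then
$\epsilon_0(x_e)\simeq2\times10^{-19}$ and $\Delta\simeq10^{-13}$, so the
condition on $\Delta$ is easily met. The power is reduced by $99\%$ below $k_b$
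and is unchanged above it. If the tilt is neglected, the identity
$d(j_0^2+3j_1^2+2j_2^2)/dy=-12j_2^2/y$ for spherical Bessel functions shows that
the Sachs--Wolfe quadrupole is multiplied by
\beq
\kappa^2+(1-\kappa^2)\big(j_0^2+3j_1^2+2j_2^2\big)_{y=k_b\chi_*}\simeq0.2 ,
\eeq
where $\chi_*\simeq14\,$Gpc is the distance to last scattering. This number
omits the integrated Sachs--Wolfe effect and is not a fit to data.

Our results concern linear perturbations, and we have not computed
non-Gaussianity or loop corrections. A step of zero width is an idealization. It
is generated by small ripples in $z$ that act on modes arbitrarily deep inside
the horizon, where backreaction limits the sharpness of spectral
features~\cite{IL}. The ripples can, however, be removed before a time $X$, by
switching $s-c$ off smoothly between $X$ and $2X$. The estimate (\ref{eq:limit})
holds uniformly in $X$ for the modified background, and $(\alpha,\beta)$ is
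unchanged for $x\le X$. At fixed $k$ the spectrum therefore changes only by a
factor $1+O(X^{-\theta})$, with $\theta=1$ for the sharp step.

To summarize, a monotonic suppression of the large-scale power, of any depth and
sharpness, can be produced exactly by one canonical inflaton with the observed
tilt and the standard vacuum. The background is given by Eq.~(\ref{eq:z}), and
for the sharp step it follows from the two ordinary differential equations
(\ref{eq:step}). The overshoot familiar from matched solutions is unavoidable
when the transition ends at a finite time, even with many fields, but it is not
a property of inflation in general. Our potential is designed for its spectrum,
whereas that of Ref.~\cite{KT} follows from an $R$ symmetry in supergravity.
Whether a symmetry can select a potential close to Eq.~(\ref{eq:V}) remains
open.

\end{document}
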